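# The Four Term Recursion for Lattice Diagram Polynomials by Separation of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu/ij$ be the Ferrers diagram of $\mu$ with the cell $(i,j)$ deleted, and let $\mathbf M_{\mu/ij}$ be the span of the derivatives of its lattice determinant. F. Bergeron, N. Bergeron, Garsia, Haiman and Tesler conjectured an extended Pieri rule for the Frobenius characteristic of $\mathbf M_{\mu/ij}$, and proved that the rule is equivalent to a four term recursion. We show that this recursion is the product of two first order identities, one along a column and one along a row. The equivalence then follows in a few lines, boundary cells included. The same two identities give the formula for the "atoms" of $\mathbf M_{\mu/ij}$. We also give a short direct proof of the upper bound for its dimension.

## Introduction

Fix a partition $\mu$ of $n+1$ and identify it with its French diagram, the set of cells $(i,j)$ with $i\ge0$ and $0\le j<\mu_{i+1}$. Thus $i$ is the row and $j$ is the column. The *leg* $l(i,j)$ and the *arm* $a(i,j)$ count the cells of $\mu$ strictly above $(i,j)$ in its column and strictly to its right in its row. A *corner* is a cell whose leg and arm are both zero. The *shadow* of $(i,j)$ consists of the cells $(i',j')\in\mu$ with $i'\ge i$ and $j'\ge j$.

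Let $(p_1,q_1),\dots,(p_n,q_n)$ list the cells of $\mu$ other than $(i,j)$, and put

$$
\Delta_{\mu/ij}=\det\big\|\,x_k^{p_h}y_k^{q_h}\,\big\|_{k,h=1}^n .
$$

The partial derivatives of all orders of $\Delta_{\mu/ij}$ span a bigraded space $\mathbf M_{\mu/ij}$, on which $S_n$ acts by permuting the pairs $(x_k,y_k)$. Write $C_{\mu/ij}$ for its Frobenius characteristic, with $t$ marking the degree in $x$ and $q$ the degree in $y$. When $(i,j)$ is a corner, $\mu/ij$ is a partition, and Haiman's theorem [8] identifies $C_{\mu/ij}$ with the modified Macdonald polynomial $\tilde H_{\mu/ij}$.

For the other cells, a formula was proposed in [4]. Write $\rho\to\tau$ when the partition $\rho$ is obtained from $\tau$ by deleting a corner. Let $\mathcal R$ and $\mathcal C$ be the sets of cells of $\rho$ in the row and in the column of that corner, and set

$$
c_{\tau\rho}=\prod_{z\in\mathcal R}\frac{t^{l(z)}-q^{a(z)+1}}{t^{l(z)}-q^{a(z)}}\;
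\prod_{z\in\mathcal C}\frac{q^{a(z)}-t^{l(z)+1}}{q^{a(z)}-t^{l(z)}},
\tag{I.1}
$$

with arms and legs taken in $\tau$. These are the coefficients in Macdonald's Pieri rule $\partial_{p_1}\tilde H_\tau=\sum_{\rho\to\tau}c_{\tau\rho}\tilde H_\rho$ (see [4], [9]). Now let $\tau$ be the shadow of $(i,j)$, regarded as a partition, and define

$$
E_{ij}=\sum_{\rho\to\tau}c_{\tau\rho}\,\tilde H_{\mu-\tau+\rho}.
\tag{I.2}
$$

Here $\mu-\tau+\rho$ is $\mu$ with the corner $\tau/\rho$ deleted. We put $E_{ij}=0$ for $(i,j)\notin\mu$. The *extended Pieri rule* is the conjecture that $C_{\mu/ij}=E_{ij}$.

The main theorem of [4] converts this rule into a recursion. We state it for an arbitrary family $C_{ij}$. Theorem I.1 of [4] is the case $C_{ij}=C_{\mu/ij}$.

**Theorem I.1.** *Let $C_{ij}$, for $i,j\ge0$, be symmetric functions with coefficients in $\mathbf Q(q,t)$, with $C_{ij}=0$ when $(i,j)\notin\mu$. Then $C_{ij}=E_{ij}$ for all $(i,j)\in\mu$ if and only if the following two conditions hold.*

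*(a) At each cell $(i,j)\in\mu$ that is not a corner, with leg $l$ and arm $a$,*

$$
C_{ij}=\frac{t^l-q^{a+1}}{t^l-q^a}\,C_{i,j+1}+\frac{t^{l+1}-q^{a}}{t^l-q^a}\,C_{i+1,j}-\frac{t^{l+1}-q^{a+1}}{t^l-q^a}\,C_{i+1,j+1}.
\tag{I.3}
$$

*(b) At each corner, $C_{ij}=\tilde H_{\mu/ij}$.*

Following [4], we attach to the family its *atoms*

$$
\begin{aligned}
A^x_{ij}&=C_{ij}-t\,C_{i+1,j}-C_{i,j+1}+t\,C_{i+1,j+1},\\
A^y_{ij}&=C_{ij}-C_{i+1,j}-q\,C_{i,j+1}+q\,C_{i+1,j+1}.
\end{aligned}
$$

Multiplying I.3 by $t^l-q^a$ and collecting the multiples of $t^l$ and of $q^a$ turns it into

$$
t^l\,A^x_{ij}=q^a\,A^y_{ij},
\tag{I.4}
$$

which is called the *crucial identity* in [4].

The only earlier proof of Theorem I.1 that we know is the original one. It first assumes that the shadows of the four cells in I.3 contain the same corners, treats the coefficients of the recursion as unknowns, and derives and solves a system of three linear equations. It then works out one boundary configuration and leaves the others to the reader.

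Two of our ingredients are already in that proof: the ratios of neighboring Pieri coefficients, and the splitting of the arm and leg of $(i,j)$ at a corner. Our observation is that the variables $i$ and $j$ separate in I.4. Each Pieri coefficient is a function of $i$ times a function of $j$. Each factor satisfies a first order identity that remains true at the boundary, and I.4 is the product of the two. There is no system to solve and no list of configurations. No property of Macdonald polynomials is used.

The same identities evaluate the atoms. Give the cell $(r,s)$ the weight $t^rq^s$. Let $T_\nu$ be the product of the weights of the cells of a partition $\nu$, and define the linear operator $\nabla$ by $\nabla\tilde H_\nu=T_\nu\tilde H_\nu$. List the corners in the shadow of $(i,j)$ from northwest to southeast as $(r_1,s_1),\dots,(r_m,s_m)$, and set

$$
w_h=t^{r_h}q^{s_h},\qquad \alpha_h=\mu/r_hs_h\quad(1\le h\le m),\qquad
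u_h=t^{r_{h+1}}q^{s_h}\quad(1\le h<m).
$$

Finally, as in [3], put

$$
\phi=\sum_{k=1}^m\frac{\tilde H_{\alpha_k}}{\prod_{h\ne k}\big(1-T_{\alpha_k}/T_{\alpha_h}\big)} .
$$

**Theorem I.2.** *If $C_{ij}=E_{ij}$ for all $i,j$, then at each cell $(i,j)\in\mu$, with leg $l$ and arm $a$,*

$$
\frac{A^x_{ij}}{q^a}=\frac{A^y_{ij}}{t^l}
=\sum_{k=1}^m\frac{\prod_{h=1}^{m-1}(w_k-u_h)}{\prod_{h\ne k}(w_k-w_h)}\,\tilde H_{\alpha_k}
=\prod_{h=1}^{m-1}\Big(1-\frac{u_h}{T_\mu}\nabla\Big)\,\phi .
\tag{I.5}
$$

*In particular, this expression depends only on which corners lie in the shadow of $(i,j)$.*

This comprises Theorems I.2, I.3 and 3.3 of [4]. There the weights are measured from $(i,j)$, which divides $w_h$, $u_h$ and $T_\mu$ by $t^iq^j$ and leaves I.5 unchanged. The original derivation of the last expression uses a corner formula for $c_{\tau\rho}$, Lagrange interpolation and a further case analysis. Here one product telescopes.

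Our last result concerns the modules themselves and is independent of the first two. It gives Theorem 4.3 of [4].

**Theorem I.3.** *Let $N$ be the number of cells in the shadow of $(i,j)$. As an ungraded $S_n$-module, $\mathbf M_{\mu/ij}$ embeds in the direct sum of $N$ regular representations. Hence $\dim\mathbf M_{\mu/ij}\le N\,n!$, and in case of equality $\mathbf M_{\mu/ij}$ is isomorphic to that direct sum.*

The proof in [4] passes to $n+1$ pairs of variables and applies the orbit harmonics of [6]. We work directly with $\Delta_{\mu/ij}$.

We do not prove the extended Pieri rule itself, which is a conjecture in [4]. Its part of degree zero in $y$ was proved by Aval, F. Bergeron and N. Bergeron [2]. In a related direction, Guo, Kang, Su and Xiong [7] have recently proved the prediction of [3] that $\phi$ is the characteristic of $\mathbf M_{\alpha_1}\cap\dots\cap\mathbf M_{\alpha_m}$. None of these results is needed below.

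Section 1 contains the whole proof of Theorem I.1. Theorems I.2 and I.3 are proved in Sections 2 and 3.

## 1. The four term recursion.

**Proof of Theorem I.1**

Conditions (a) and (b) determine the $C_{ij}$ uniquely, by descending induction on $i+j$. Both implications therefore follow once we show that the family $E_{ij}$ satisfies them. Condition (b) holds because the shadow of a corner is a single cell, for which the products in I.1 are empty. It remains to prove I.4. Since I.4 is linear, we may treat the terms of I.2 one corner at a time.

Fix a corner $(r,s)$ of $\mu$. For $i\le r$ and $j\le s$ put

$$
f_i=\prod_{p=i}^{r-1}\frac{q^{a(p,s)}-t^{\,r-p+1}}{q^{a(p,s)}-t^{\,r-p}},
\qquad
g_j=\prod_{p=j}^{s-1}\frac{t^{\,l(r,p)}-q^{s-p+1}}{t^{\,l(r,p)}-q^{s-p}},
$$

and put $f_i=0$ for $i>r$ and $g_j=0$ for $j>s$. A cell of a shadow has the same arm and leg there as it has in $\mu$. So by I.1, the coefficient of $\tilde H_{\mu/rs}$ in $E_{ij}$ is $f_ig_j$ for all $i,j\ge0$. For this coefficient, I.4 reads

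$$
t^{\,l(i,j)}\,(f_i-tf_{i+1})(g_j-g_{j+1})=q^{a(i,j)}\,(f_i-f_{i+1})(g_j-qg_{j+1}).
\tag{1.1}
$$

Both sides vanish if $i>r$ or $j>s$. For $i\le r$ and $j\le s$ we have

$$
t^{\,r-i}\,(f_i-tf_{i+1})=q^{a(i,s)}\,(f_i-f_{i+1}),
\tag{1.2}
$$

$$
t^{\,l(r,j)}\,(g_j-g_{j+1})=q^{s-j}\,(g_j-qg_{j+1}).
\tag{1.3}
$$

Indeed, for $i<r$, equation 1.2 says that $f_i/f_{i+1}$ is the factor $p=i$ in the product defining $f_i$. For $i=r$ it says $1=1$. The same holds for 1.3 and $g_j$. Since

$$
l(i,j)=(r-i)+l(r,j)\qquad\text{and}\qquad a(i,j)=a(i,s)+(s-j),
$$

the product of 1.2 and 1.3 is 1.1. **Q.E.D.**

## 2. The atoms.

**Proof of Theorem I.2**

The first equality in I.5 is I.4, which Section 1 establishes at every cell of $\mu$, corners included. For the second, let $(r,s)$ be the $k$-th corner in the shadow of $(i,j)$, and write $w=w_k$. Keep $f$ and $g$ as in Section 1, and put $d_p=f_p-f_{p+1}$. By 1.2, the coefficient of $\tilde H_{\alpha_k}$ in $A^x_{ij}$ is

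$$
(f_i-tf_{i+1})(g_j-g_{j+1})=q^{a(i,s)}\,t^{\,i-r}\,d_i\,(g_j-g_{j+1}).
\tag{2.1}
$$

For $p\le r$, let $e_p$ be the weight of the last cell in row $p$. Equation 1.2 for that row, multiplied by $t^pq^s$, is $w(f_p-tf_{p+1})=e_pd_p$. This can be rearranged in two ways:

$$
(e_p-w)\,d_p=(1-t)\,w\,f_{p+1},\qquad (e_p-tw)\,d_p=(1-t)\,w\,f_p .
$$

Comparing the first form at $p$ with the second at $p+1$ gives

$$
d_p=t\,\frac{w-e_{p+1}/t}{w-e_p}\,d_{p+1}\qquad(i\le p<r).
$$

The fraction is $1$ when rows $p$ and $p+1$ have the same length. Otherwise row $p$ ends in a corner $(r_h,s_h)$ with $h>k$, and then $e_p=w_h$ and $e_{p+1}/t=u_{h-1}$. Each $h>k$ occurs exactly once. As $d_r=1$, we obtain

$$
d_i=t^{\,r-i}\prod_{h>k}\frac{w-u_{h-1}}{w-w_h}.
$$

Exchanging rows with columns and $t$ with $q$ exchanges $f$ with $g$ and reverses the order of the corners. Hence

$$
g_j-g_{j+1}=q^{s-j}\prod_{h<k}\frac{w-u_h}{w-w_h}.
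$$

Substituting these two products in 2.1 proves the second equality in I.5.

For the third, note that $T_{\alpha_k}=T_\mu/w_k$. Thus $\tilde H_{\alpha_k}$ has coefficient $\prod_{h\ne k}(1-w_h/w_k)^{-1}$ in $\phi$, and the operator $1-u_h\nabla/T_\mu$ multiplies it by $1-u_h/w_k$. Multiplying numerator and denominator by $w_k^{m-1}$ gives the coefficient displayed in I.5. **Q.E.D.**

**Remark 2.1**

We recall from [4] why the atoms of the family $C_{\mu/ij}$ are characteristics of modules. The operator $D_x=\sum_k\partial_{x_k}$ acts on a lattice determinant by moving one cell down one step, in all possible ways. In $\Delta_{\mu/ij}$, only the move from $(i+1,j)$ into the hole can give a nonzero term. So $D_x$ maps $\mathbf M_{\mu/ij}$ onto $\mathbf M_{\mu/i+1,j}$, which we read as zero if $(i+1,j)\notin\mu$. Its kernel $\mathbf K^x_{ij}$ therefore has characteristic $C_{\mu/ij}-t\,C_{\mu/i+1,j}$.

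The same reasoning with $y$ shows that $\mathbf M_{\mu/i,j+1}\subseteq\mathbf M_{\mu/ij}$. Hence $A^x_{ij}$ is the characteristic of $\mathbf K^x_{ij}/\mathbf K^x_{i,j+1}$, and there is a symmetric description of $A^y_{ij}$. Granting the extended Pieri rule, Theorem I.2 shows that cells with the same corners in their shadows have isomorphic quotient modules, up to a shift of bidegree. This is the form in which Theorem I.3 of [4] is stated.

## 3. The dimension bound.

The idea is to realize derivatives as lowest degree terms of elements of a permutation module. After the substitution $1+x_k=e^{\xi_k}$, $1+y_k=e^{\eta_k}$, this is the "least space" construction of de Boor and Ron [5] for a span of exponentials. It is dual to the orbit method of [6], and the exponents below form an orbit set of the kind used in [4] and [1].

**Proof of Theorem I.3**

Let $W$ be the span of the products

$$
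\prod_{k=1}^n(1+x_k)^{p_k}(1+y_k)^{q_k},
\tag{3.1}
$$

where $(p_1,q_1),\dots,(p_n,q_n)$ runs over all orderings of the cells of all diagrams $\mu/i'j'$ with $(i',j')$ in the shadow of $(i,j)$. These products are linearly independent, and $S_n$ permutes them freely in $N$ orbits. Thus $W$ is a direct sum of $N$ regular representations. The products are also eigenvectors of the commuting operators

$$
\theta_{x_k}=(1+x_k)\,\partial_{x_k},\qquad \theta_{y_k}=(1+y_k)\,\partial_{y_k},
$$

so $W$ is stable under these operators.

We claim that $\Delta=\Delta_{\mu/ij}$ lies in $W$. Substitute $x_k=(1+x_k)-1$ and $y_k=(1+y_k)-1$, and expand the determinant by linearity in its columns. Each nonzero term is a multiple of a lattice determinant in the variables $1+x_k$, $1+y_k$. Its diagram is obtained by moving the cells of $\mu/ij$ weakly south and west to distinct positions, so it is some $\mu/i'j'$. The cells of $\mu$ outside the shadow are all present in $\mu/ij$, and such moves keep them outside the shadow. They therefore fill that set again. So $(i',j')$ is in the shadow, and the claim follows.

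Let $W_d$ consist of the elements of $W$ with no terms of total degree less than $d$. Taking the component of degree $d$ identifies $W_d/W_{d+1}$ with an $S_n$-module of homogeneous polynomials. Any homogeneous element of $\mathbf M_{\mu/ij}$ of degree $d$ has the form $P(\partial)\Delta$ with $P$ homogeneous. Since $x_k\partial_{x_k}$ and $y_k\partial_{y_k}$ preserve degree,

$$
P(\theta)\Delta=P(\partial)\Delta+\text{terms of degree greater than }d,
$$

and the left side lies in $W$. Hence the degree $d$ part of $\mathbf M_{\mu/ij}$ embeds in $W_d/W_{d+1}$. By complete reducibility, $\bigoplus_d W_d/W_{d+1}\cong W$. **Q.E.D.**

**Remark 3.1**

Let $\mu$ instead be a partition of $n+b$, and consider all diagrams obtained by deleting $b$ cells from the shadow of $(i,j)$. The same proof embeds the sum of their derivative spaces in $\binom Nb$ regular representations of $S_n$. This recovers the bound $\binom Nb\,n!$ of Aval [1].
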